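\documentclass{amsproc}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\soc}{soc}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}
\title{The exact ridge threshold for vertex decomposability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $k$, $n$ and $v$ we determine the least number of ridges of a pure simplicial complex with $n$ facets of size $k$ and at most $v$ vertices that is not vertex decomposable. The answer is read off from Kruskal--Katona expansions, and it is the same for shellability and for the Cohen--Macaulay property. This is the optimal common strengthening of a theorem of Laso\'n and a theorem of Dochtermann, Nair, Schweig, Van Tuyl and Woodroofe.
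\end{abstract}

\maketitle

\section{Introduction}

We consider pure simplicial complexes whose facets have $k\geq2$ elements. The faces with $k-1$ elements are called \emph{ridges}. Let $\delta(n)$ be the least possible number of ridges of a complex with $n$ facets. Herzog and Hibi \cite{hehi} showed that complexes attaining this minimum are Cohen--Macaulay, and Laso\'n strengthened their result as follows.

\begin{theorem}\label{lason}\emph{(\cite{la})}
A pure complex with $n$ facets and $\delta(n)$ ridges is vertex decomposable.
\end{theorem}

He also noted that for $n=2$ one extra ridge is too many. A criterion involving the number of vertices was found by Terai and Yoshida \cite{ty} for the Cohen--Macaulay property, and was strengthened by Dochtermann, Nair, Schweig, Van Tuyl and Woodroofe.

\begin{theorem}\label{many}\emph{(\cite{dnsvw})}
A pure complex on $k+c$ vertices with more than $\binom{k+c}{k}-2c$ facets is vertex decomposable.
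\end{theorem}

We determine exactly how many ridges can be allowed. Definition \ref{gamma} gives an explicit number $\gamma_{k,v}(n)$. We prove that a pure complex with $n$ facets, at most $v$ vertices and fewer than $\gamma_{k,v}(n)$ ridges is vertex decomposable (Theorem \ref{main}). Whenever $\gamma_{k,v}(n)$ is finite, some complex with that many ridges is not even Cohen--Macaulay (Theorem \ref{sharp}). For fixed $k$, the bound in Theorem \ref{lason} turns out to be sharp only for a set of $n$ of density zero. For $n=\binom ak$ one can allow $k-1$ extra ridges.

Already the complexes in Theorem \ref{lason} are far from unique \cite{fg,sv}, and we do not classify ours. We first show that they are Cohen--Macaulay, by cutting with general hyperplanes in the spirit of Strano's lifting lemma \cite{st}. Macaulay's theorem then bounds the number of their minimal nonfaces, and a combinatorial argument produces the decomposition. We begin with the notions and results that will be used.

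\subsection{Vertex decomposable and Cohen--Macaulay complexes}

We identify a pure complex with the family $F$ of its facets. These are $k$-subsets of a ground set $V$ with $k+c$ elements, not all of which need be vertices. We write $T-x$ and $T+x$ for $T\setminus\{x\}$ and $T\cup\{x\}$. The \emph{link} of $U\subseteq V$ is the family $\{T\setminus U:U\subseteq T\in F\}$ on $V\setminus U$. The \emph{deletion} of $x\in V$ is the family $\{T\in F:x\notin T\}$ on $V-x$. An element $x$ is \emph{shedding} if for every $T\in F$ containing $x$ there is $z\notin T$ with $T-x+z\in F$. A shedding element remains shedding in links.

\begin{definition}\emph{(\cite{pb})}
A family $F$ is vertex decomposable if $|F|\leq1$, or if some shedding element has a vertex decomposable link and a vertex decomposable deletion.
\end{definition}

Vertex decomposable complexes are shellable \cite{pb}, hence Cohen--Macaulay over every field. In a Cohen--Macaulay complex all one-dimensional links are connected \cite{re}. We refer to \cite{bh,hhbook} for standard facts on face rings and monomial ideals.

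The face ring $\C[\Delta]$ has Hilbert series $h_\Delta(\xi)/(1-\xi)^k$, where $h_\Delta=\sum h_i\xi^i$. The number of faces with $j$ elements is $\sum_{i\leq j}\binom{k-i}{j-i}h_i$. In particular $\Delta$ has $\sum h_i$ facets and $\sum(k-i)h_i$ ridges.

\subsection{Kruskal--Katona theorem}

List the $k$-sets of positive integers as $T_1,T_2,\dots$ in the squashed order, in which $T$ precedes $T'$ if the largest element of their symmetric difference lies in $T'$. Put $S_k(N)=\{T_1,\dots,T_N\}$. Every $N\geq1$ has a unique expansion
\[
N=\binom{a_k}{k}+\dots+\binom{a_t}{t},\qquad a_k>\dots>a_t\geq t=t(N)\geq1.
\]
The family $S_k(N)$ is the union of the blocks $\mathcal S_t,\dots,\mathcal S_k$, where $\mathcal S_i$ consists of the unions of $\{a_{i+1}+1,\dots,a_k+1\}$ with an $i$-subset of $[a_i]$. The next set is
\[
T_{N+1}=[t-1]\cup\{a_t+1,\dots,a_k+1\}.
\]
By the theorem of Kruskal \cite{kr} and Katona \cite{ka}, $S_k(N)$ has exactly $\delta(N)$ ridges. Thus
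\[
\delta(N)=\binom{a_k}{k-1}+\dots+\binom{a_t}{t-1},\qquad \delta(N+1)=\delta(N)+t(N)-1.
\]

\begin{definition}\label{gamma}
Let $k\leq v\leq\infty$ and $n\geq2$. Call $N$ \emph{admissible} if $1\leq N<\binom vk$ and $t(N)\geq2$. For such $N$ put $a_{k+1}=v$ and let
\begin{itemize}
\item $\sigma(N)$ be the least $i\in\{t,\dots,k\}$ with $a_{i+1}\geq a_i+2$,
\item $\tau(N)=a_i-i+1$ for the least $i\in\{t,\dots,k\}$ with $a_i>i$,
\end{itemize}
whenever such indices exist. Then $\gamma_{k,v}(n)$ is the least of the numbers
\begin{enumerate}
\item[(I)] $\delta(N)+\sigma(N)$, for admissible $N\geq n-1$,
\item[(II)] $\delta(N)+t(N)-1$, for admissible $N\geq n-1+\tau(N)$.
\end{enumerate}
If there are no such numbers, then $\gamma_{k,v}(n)=\infty$.
\end{definition}

\subsection{Hilbert functions}

We use three results on graded rings. A \emph{lex ideal} is a monomial ideal spanned in each degree by the lexicographically largest monomials.

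\begin{theorem}\label{mg}\emph{(Macaulay \cite{ma}, Gotzmann \cite{go})}
Every homogeneous ideal $I$ of a polynomial ring has the Hilbert function of a lex ideal. If $L$ is a lex ideal generated in degrees at most $j$ and $\dim I_j=\dim L_j$, then $\dim I_{j+1}\geq\dim L_{j+1}$. If equality holds and $I$ is generated in degrees at most $j$, then $\dim I_D=\dim L_D$ for all $D\geq j$.
\end{theorem}

\begin{theorem}\label{mh}\emph{(Murai--Hibi \cite[Theorem 1.1]{mh})}
Let $J\subset\C[y_1,\dots,y_e]$ be a homogeneous ideal with the Hilbert function of a lex ideal that has $s\leq e$ minimal generators. Then, after a linear change of coordinates, $J$ is minimally generated by
\[
f_1y_1,\quad f_1f_2y_2,\quad\dots,\quad f_1\cdots f_{s-1}y_{s-1},\quad f_1\cdots f_s,
\]
where the $f_a\in\C[y_a,\dots,y_e]$ are forms and $\deg f_s>0$.
\end{theorem}

\begin{theorem}\label{hu}\emph{(Socle Lemma, Huneke--Ulrich \cite{hu})}
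Let $H$ be a finitely generated graded module over a polynomial ring over $\C$, and let $\ell$ be a general linear form. If the kernel of $\ell:H(-1)\to H$ is nonzero in degree $D$, then $H/\ell H$ has a nonzero socle element of degree less than $D$.
\end{theorem}

Order the monomials in $x_1,\dots,x_c$ lexicographically, with $x_c>\dots>x_1$ and without regard to degree. Let $u_{\geq\mu}$ denote the part of a monomial $u$ in the variables $x_\mu,\dots,x_c$.

A \emph{multicomplex} is a nonempty set $M$ of monomials of degree at most $k$ that is closed under taking divisors. Its \emph{generators} are the monomials of degree at most $k$ outside $M$ whose proper divisors lie in $M$. A generator is \emph{low} if its degree is less than $k$. The word \emph{maximal} refers to divisibility. We call $M$ \emph{compressed} if it is an initial segment in each degree, and we define its \emph{weight} by
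\[
w(M)=\sum_{u\in M}(k-\deg u).
\]

Let $A=\C[x_1,\dots,x_c]/I$ be a nonzero graded algebra that vanishes in degrees above $k$, and let $h_A$ be its Hilbert series. By Theorem \ref{mg} there is a unique compressed multicomplex $M(A)$ with the same Hilbert series, and in each degree up to $k$ it has at least as many generators as $I$. If $h_A-s\xi^i$ is again the Hilbert series of an algebra, then the $s$ largest elements of degree $i$ in $M(A)$ are maximal. This applies to $s=\dim\soc(A)_i$.

Let $M$ be compressed, with generators $g_1>\dots>g_\rho$ of degrees $d_1,\dots,d_\rho$. The following facts are elementary.
\begin{enumerate}
\item[(M1)] An element of $M$ larger than a generator $g$ has smaller degree than $g$, and $d_1\leq\dots\leq d_\rho$. Otherwise the product of the $\deg g$ largest variables of the offending monomial would lie in $M$ and be at least $g$.
\item[(M2)] An element $u\in M$ of degree less than $k$ is maximal if and only if $ux_1$ is a generator.
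\item[(M3)] The generator $g_1$ is a power of $x_c$, and $g_{a+1}$ is the largest monomial of its degree below $g_a$. So if $g_a=x_1^ex_\mu u$ with $\mu\geq2$ and $u=u_{\geq\mu}$, then $g_{a+1}$ is $u$ times a positive power of $x_{\mu-1}$. If $x_1$ divides $g_a$, then all later generators are smaller than $g_a/x_1$, and hence not divisible by it.
\end{enumerate}
Iterating (M3) gives two more facts.
\begin{enumerate}
\item[(M4)] For $a\leq c$ the least variable of $g_a$ is $x_{c+1-a}$, and the earlier generators are the monomials $x_\mu(g_a)_{\geq\mu}$ with $\mu>c+1-a$. Hence $(g_1,\dots,g_a)$ is spanned by all monomials that are at least $g_a$, and it remains a lex ideal when smaller variables are adjoined.
\item[(M5)] If $\rho>c$, then $g_c=x_1^ex_{p+1}u$ with $e,p\geq1$ and $u=u_{\geq p+1}$. Among $g_1,\dots,g_{c-1}$ exactly the last $p$ have degree $d_{c-1}$. For $1\leq b\leq p$, the least variable of $g_{c+b}$, if it exists, is $x_{p+1-b}$.
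\end{enumerate}

Finally we recall the usual correspondence between sets and monomials (cf.\ \cite{bfs}). Send $\{t_1<\dots<t_k\}\subseteq[k+c]$ to $\prod x_{t_i-i}$, where $x_0=1$. This maps $T_1,T_2,\dots$ to the monomials $b_1<b_2<\cdots$ of degree at most $k$. We have
\begin{equation}\label{dict}
b_{N+1}=\prod_{i=t}^kx_{a_i-i+1},\qquad \deg b_{N+1}=k-t+1,\qquad w(\{b_1,\dots,b_N\})=\delta(N).
\end{equation}

\section{The main result}

We first show that a complex with few nonfaces is vertex decomposable. For a list $\G$ of subsets of $V$, let $F(\G)$ be the family of $k$-subsets of $V$ that contain no member of $\G$. The deletion of $x$ is defined in the same way by the members avoiding $x$, with $c-1$ in place of $c$. The link of $x$ is defined by the sets $G-x$ for $G\in\G$, with $k-1$ in place of $k$.

If $x$ is not shedding in $F(\G)$, then there is a facet $R+x$, with $x\notin R$, such that each of the $c$ elements $z$ outside this facet has a member $G_z$ with
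\begin{equation}\label{block}
z\in G_z\subseteq R+z.
\end{equation}
These are $c$ distinct members avoiding $x$. So an element avoided by at most $c-1$ members is shedding.

Part (c) of the next lemma, applied to the list of all missing $k$-sets, is Theorem \ref{many}. Its proof borrows from \cite{dnsvw} the idea of passing from a non-shedding element to an element of $R$.

\begin{lemma}\label{few}
The family $F(\G)$ is vertex decomposable in each of the following cases.
\begin{enumerate}
\item[(a)] $\G$ has at most $c+1$ members.
\item[(b)] $\G$ has $c+2$ members, and at most two pairs of members have a non-shedding element in common.
\item[(c)] The members have total value at most $2c-1$, where a member has value $2$, $1$ or $0$ according as its size is less than, equal to or greater than $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|V|$, and may assume that $k\geq2$, $c\geq1$ and $F(\G)\neq\emptyset$. Each hypothesis passes to links, so it suffices to find a shedding element with a vertex decomposable deletion. The complement of a facet has $c$ elements and meets every member. Hence all members are nonempty, and among any $c+1$ of them two intersect.

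(a) By the last remark, some element is avoided by at most $c-1$ members. It is shedding, and its deletion satisfies (a).

(b) If a shedding element lies in two members, then its deletion satisfies (a). Take $x$ lying in two members $G,G'$, and suppose that it is not shedding. Then the $G_z$ in \eqref{block} are the other $c$ members. Since $R+x$ is a facet, there are $z\in G$ and $z'\in G'$ outside $R+x$. The three pairs $\{G,G'\}$, $\{G,G_z\}$, $\{G',G_{z'}\}$ are distinct and have the common elements $x$, $z$, $z'$ respectively. So $z$ or $z'$ is shedding.

(c) Discard the members of value $0$. By (a) we may assume that some $x$ lies in two members. If $x$ is shedding, then its deletion satisfies (c). Otherwise let $s$ of the members $G_z$ in \eqref{block} have size $k$. These $s$ members contain $R$. All the $G_z$ together have value $2c-s$, so there are at most $s-1$ other members. Hence any element of $R$ is avoided by at most $(c-s)+(s-1)=c-1$ members, and we finish as in (a).
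\end{proof}

\begin{lemma}\label{peel}
Let $U$ be a face of $F(\G)$ whose link is vertex decomposable. If every element of $U$ is shedding and is avoided by at most $c$ members, then $F(\G)$ is vertex decomposable.
\end{lemma}

\begin{proof}
We use induction on $|U|$. For $x\in U$, the deletion of $x$ satisfies Lemma \ref{few}(a), and the link of $x$ satisfies the hypothesis with $U-x$.
\end{proof}

From now on $c\geq2$ and $v=k+c$. The definition of $\gamma_{k,v}$ enters the proof only through the following lemma.

\begin{lemma}\label{num}
If a multicomplex $M$ with at least $n-1$ elements has two low generators of degree at least $i$, then $\gamma_{k,v}(n)\leq w(M)+k+1-i$.
\end{lemma}

\begin{proof}
Define the \emph{cost} of a multicomplex with at least two low generators as its weight plus $k+1$, minus the second largest degree of a low generator. Compression preserves size and weight and does not increase the cost. Consider the compressed multicomplexes with at least $n-1$ elements whose cost is at most that of the given one. Among them choose $M$ of least weight and, subject to this, of largest size. Then all generators of $M$ are low, since one of degree $k$ could be added to $M$. We show that the cost of $M$ is one of the numbers in Definition \ref{gamma}.

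Suppose first that $M=\{b_1,\dots,b_N\}$. Then $b_{N+1}$ is a low generator, so $N$ is admissible by \eqref{dict}. Let $x_\mu$ be the least variable of $b_{N+1}$. The other generators are $x_\nu(b_{N+1})_{\geq\nu}$ for $\mu<\nu\leq c$. So $\mu<c$, and the second largest degree is attained for $\nu=\mu+1$. By \eqref{dict}, $\sigma(N)$ exists and this degree is $k-\sigma(N)+1$. The cost is $\delta(N)+\sigma(N)$, a number of type (I).

Otherwise the smallest monomial $g$ missing from $M$ is smaller than the largest element $b=b_N$ of $M$. Then $g$ is a generator of the largest degree, and $\deg b<\deg g$, by (M1). The multicomplex $M'=M-b+g$ is compressed, has weight $w(M)-\deg g+\deg b<w(M)$, and has $b$ as a generator. If $M'$ had another low generator of degree at least $\deg b$, then its cost would be at most $w(M)+k+1-\deg g$. This does not exceed the cost of $M$, contrary to the choice of $M$.

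It follows that $\deg g=k-1$, for otherwise $gx_1$ would be such a generator. It also follows that $g$ is the only generator of $M$ below $b$, for by (M1) any other one would be such a generator. So $M$ is obtained from $\{b_1,\dots,b_N\}$ by removing the multiples of $g$. Since $M$ is compressed, $g$ is the largest monomial of degree $k-1$ below $b$.

As $g<b$ and $\deg g>\deg b$, the monomial $b$ is not a power of $x_1$. Write $b=x_1^ex_\mu u$ with $\mu\geq2$ and $u=u_{\geq\mu}$. Then $g$ is $u$ times a power of $x_{\mu-1}$, and the removed monomials are $g,gx_1,\dots,gx_{\mu-1}$. Hence $|M|=N-\mu$ and $w(M)=\delta(N)-1$. The generator $b_{N+1}=bx_1$ is low, so $N$ is admissible, and $\tau(N)=\mu$ by \eqref{dict}. By (M1), the second largest degree of a generator is $\deg b_{N+1}=k-t(N)+1$. So the cost is $\delta(N)+t(N)-1$, and $N\geq n-1+\tau(N)$. This is a number of type (II).
\end{proof}

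Next we treat the Cohen--Macaulay property, always over $\C$. Let $\Delta$ be a pure complex on $V$ with $n$ facets and $m$ ridges. Put $B_{k-1}=\C[\Delta]$ and choose general linear forms $\ell_{k-1},\dots,\ell_0$. For $i=k-1,\dots,1$ define
\[
K_{i-1}=H^0_\m(B_i/\ell_iB_i),\qquad B_{i-1}=(B_i/\ell_iB_i)/K_{i-1},
\]
and let $A=K_{-1}=B_0/\ell_0B_0$. By Bertini's theorem, $B_i$ is the coordinate ring of a reduced union of $n$ linear spaces of dimension $i$. In particular $B_0$ is the coordinate ring of a set $\Gamma\subset\mathbb P^c$ that has one point for each facet. We take the forms general also for every subfamily of the facets. A subfamily then corresponds to a subset of $\Gamma$.

\begin{lemma}\label{cut}
The algebra $A$ has dimension $n$ over $\C$ and vanishes in degrees above $k$. If $\Delta$ is Cohen--Macaulay, then $h_A=h_\Delta$ and $w(M(A))=m$. Otherwise $w(M(A))<m$, and there is $j=j(\Delta)\leq k-1$ such that
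\begin{enumerate}
\item[(i)] the lowest term of $h_\Delta-h_A$ is a positive multiple of $\xi^j$,
\item[(ii)] the ideal of $A$ in $\C[x_1,\dots,x_c]$ has a minimal generator of degree $j$,
\item[(iii)] $A$ has a nonzero socle element of degree at most $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\ell_i$ is a nonzerodivisor on $B_i$. Comparing Hilbert series gives
\[
h_\Delta=h_A+\sum_{i=0}^{k-2}(1-\xi)^{i+1}h_{K_i},
\]
where $h_{K_i}$ is the Hilbert series of $K_i$. The value and the derivative at $\xi=1$ give $n=\dim A$ and $m=kh_A(1)-h_A'(1)+\dim K_0$.

The module $K_{i-1}$ is the kernel of $\ell_i:H^1_\m(B_i)(-1)\to H^1_\m(B_i)$. For $i\geq1$, the module $H^1_\m(B_i)$ has finite length, and the cokernel of this map embeds in $H^1_\m(B_{i-1})$. By Hochster's formula, the local cohomology of $\C[\Delta]$ vanishes in positive degrees. By the long exact sequences, that of $B_i$ vanishes in degrees above $k-1-i$. So $A$ vanishes in degrees above $k$, and $K_0$ vanishes in degrees above $k-1$. In particular $m=w(M(A))+\dim K_0$.

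The complex $\Delta$ is Cohen--Macaulay exactly when $K_0=\dots=K_{k-2}=0$. Otherwise let $j$ be the least degree in which one of these modules is nonzero. Then (i) holds. Suppose that $K_i$ is nonzero in degree $D$, where $i\geq0$. By Theorem \ref{hu}, $H^1_\m(B_i)$ has a nonzero socle element of degree less than $D$. It is killed by $\ell_i$, so $K_{i-1}$ has a nonzero socle element of degree at most $D$. Descending, we find that $K_0$ is nonzero in degree $j$, so that $j\leq k-1$, and that (iii) holds. A nonzero element of $K_0$ of degree $j$ gives a minimal generator of the ideal of $\Gamma$. This proves (ii), because $\ell_0$ is a nonzerodivisor on $B_0$.
\end{proof}

\begin{lemma}\label{exc}
If $\Delta$ is not Cohen--Macaulay and $A$ has a nonzero socle element of degree less than $j(\Delta)$, then $M(A)$ has more than $c$ low generators.
\end{lemma}

\begin{proof}
Let $\Delta$ be a counterexample with the fewest facets. Put $j=j(\Delta)$ and $M=M(A)$, and let $y$ be a nonzero socle element of degree $i<j$. Then $M$ has a maximal element $u$ of degree $i$. By (M2) and (M4), $ux_1=g_c$, and $u$ is the only maximal element of degree at most $k-2$. By Lemma \ref{cut}(ii), $M$ has a generator of degree $j$, so $j=d_c=i+1$. By (M4), all generators of degree $j$ are multiples of $u$. Thus $M'=M-u=M(A/(y))$ has at most $c$ low generators, all of degree at most $i$.

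We claim that some form of degree at most $i$ vanishes at all points of $\Gamma$ but one. Let $I$ be the ideal of $A$, and put $L=(g_1,\dots,g_c)$. Since $M'$ has no generator of degree $j$, the ideal $I+(y)$ has the least possible growth from degree $i$ to degree $j$. It agrees with $I$ in degree $j$. By Theorem \ref{mg}, the space $\m I_j$ therefore has the same dimension as $L_{j+1}$.

Let $Q=\C[x_1,\dots,x_c,\ell_0]$, and let $J\subset Q$ be generated by the forms of degree at most $j$ that vanish on $\Gamma$. We have $J_D\cap\ell_0Q=\ell_0J_{D-1}$ for $D\leq j+1$. So $J$ and $LQ$ have the same Hilbert function up to degree $j+1$. By (M4) and Theorem \ref{mg}, they have the same Hilbert function in all degrees. Hence $J$ has the form given in Theorem \ref{mh}, with $s=c$ and $e=c+1$.

The form $f=f_1\cdots f_{c-1}$ has degree less than $j$ and is not in $J$, so it is nonzero at some point $P\in\Gamma$. All points of $\Gamma$ at which $f\neq0$ lie on the line $y_1=\dots=y_{c-1}=0$ and are zeros of the binary form $f_c$. So there are at most $\deg f_c$ of them. Multiply $f$ by at most $\deg f_c-1$ linear forms to kill those other than $P$. This proves the claim.

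Let $T$ be the facet corresponding to $P$. Let $\Delta'$ be generated by the other facets, and let $A'$ be its algebra. Then $h_{A'}=h_A-\xi^{i'}$, where $i'\leq i$ is the least degree of a form that vanishes on $\Gamma-P$ but not at $P$. So $M$ has a maximal element of degree $i'$. Thus $i'=i$ and $M(A')=M'$. By Lemma \ref{cut}(i),
\begin{equation}\label{cong}
h_\Delta\equiv h_{A'}+\xi^i\pmod{\xi^{i+1}}.
\end{equation}

Suppose that $\Delta'$ is not Cohen--Macaulay. Then $j(\Delta')\leq i$ by Lemma \ref{cut}(ii). If $j(\Delta')<i$, then Lemma \ref{cut}(i) and \eqref{cong} show that $\Delta'$ has more faces of size $j(\Delta')$ than $\Delta$, which is absurd. So $j(\Delta')=i$. By Lemma \ref{cut}(iii), $A'$ has a nonzero socle element of degree at most $i$. Its degree is not $i$, by (M2), because $M'$ has no generator of degree $i+1$. Hence $\Delta'$ is a smaller counterexample.

So $\Delta'$ is Cohen--Macaulay, and its minimal nonfaces of size less than $k$ have size at most $i$. By \eqref{cong}, exactly one face of $\Delta$ of size at most $i$ is missing from $\Delta'$. Therefore $T$ contains exactly one minimal nonface of $\Delta'$. This means that $T$ is attached to $\Delta'$ by a shelling step, so $\Delta$ is Cohen--Macaulay, a contradiction.
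\end{proof}

\begin{lemma}\label{cm}
If $m<\gamma_{k,v}(n)$, then $\Delta$ is Cohen--Macaulay.
\end{lemma}

\begin{proof}
Suppose not, and put $j=j(\Delta)$ and $M=M(A)$. If $A$ has a nonzero socle element $y$ of degree $j$, then $M(A/(y))$ has two generators of degree $j$, by Lemma \ref{cut}(ii). Otherwise $g_{c+1}$ is low, by Lemmas \ref{cut}(iii) and \ref{exc}. Then for $u=g_c/x_1$ the multicomplex $M-u$ has the low generators $u$ and $g_{c+1}$.

In both cases we have, for some $i$, a multicomplex with $n-1$ elements, weight $w(M)-(k-i)$, and two low generators of degree at least $i$. Lemma \ref{num} gives $\gamma_{k,v}(n)\leq w(M)+1\leq m$, a contradiction.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $k,n\geq2$ and $k\leq v\leq\infty$. A pure complex with $n$ facets of size $k$, at most $v$ vertices and fewer than $\gamma_{k,v}(n)$ ridges is vertex decomposable.
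\end{theorem}

\begin{proof}
Since $\gamma_{k,\infty}\leq\gamma_{k,v}$, we may assume that $v=|V|=k+c$ is finite. Any family of $k$-subsets of a $(k+1)$-set is $F(\G)$ for a list with one member, so we may assume that $c\geq2$.

Let $\Delta$ be the complex and $m$ its number of ridges. By Lemma \ref{cm} it is Cohen--Macaulay, so $M=M(A)$ has $n$ elements and weight $m$. Let $\G$ be the list of minimal nonfaces of size at most $k$, and put $r=|\G|$. Then $F(\G)$ is the family of facets. Let $\epsilon_j\geq0$ be the number of generators of $M$ of degree $j$ minus the number of members of size $j$, so that $r=\rho-\sum\epsilon_j$. By Lemma \ref{few}(a) we may assume that $r\geq c+2$. Let $p$ be as in (M5).

\smallskip
\emph{Step 1: $d_{c+2}=k$ and $\rho\leq c+p$.}
Put $u=g_c/x_1$. If $g_{c+2}$ is low, then $M-u$ has the low generators $g_{c+1}$ and $g_{c+2}$. Lemma \ref{num} gives
\[
\gamma_{k,v}(n)\leq m-(k-d_c+1)+k+1-d_c=m,
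\]
a contradiction. If $\rho>c+p$, put $u'=g_{c+p}/x_1$. By (M2) and (M3), $M-u-u'+g_{c+p+1}$ is a multicomplex with the low generators $u$ and $u'$. The added monomial has degree $k$, so Lemma \ref{num} gives $\gamma_{k,v}(n)\leq m+1-(k-\deg u')\leq m$, again a contradiction.

\smallskip
\emph{Step 2: the case $r=c+2$.}
By Step 1 at most two generators are divisible by $x_1$. By (M2), the Betti numbers of $\C[\Delta]$ satisfy
\[
\sum_{i<k}\beta_{c,c+i}=\sum_{i<k}\dim\soc(A)_i\leq2.
\]
Suppose that two members share a non-shedding element $x$. The other $c$ members are the $G_z$ of \eqref{block}. Their union $W$ avoids $x$, so it determines the pair, and $|W|\leq c+k-1$.

Let $\Sigma$ be the complex on $W$ with minimal nonfaces $G_z$. Each $G_z$ has a private element $z$, so the Taylor resolution of $\C[\Sigma]$ is minimal. By Hochster's formula, $\tilde H_{|W|-c-1}(\Sigma;\C)\neq0$. The restriction $\Delta|_W$ is the $(k-1)$-skeleton of $\Sigma$, and $|W|-c-1\leq k-2$. Hence $\beta_{c,W}(\C[\Delta])\neq0$. So there are at most two such pairs, and Lemma \ref{few}(b) applies.

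From now on $r\geq c+3$, and therefore
\begin{equation}\label{eps}
p\geq3,\qquad\sum\epsilon_j\leq p-3.
\end{equation}
Put $d=d_{c-1}$ and $q=c-1-p$. By (M5), at most $q$ members have size less than $d$. If $d=k$, then the total value of $\G$ is at most $q+r\leq2c-1$, and Lemma \ref{few}(c) applies. So we assume that $d<k$.

\smallskip
\emph{Step 3: counting linear syzygies.}
Order $\G$ by size, breaking ties arbitrarily. Let $\lambda(G)$ be the number of elements $z$ such that $G'\setminus G=\{z\}$ for some earlier member $G'$. This is the number of variables in the colon ideal of the earlier members by $G$. Let $\lambda_a$ be the corresponding number for $g_a$. If $x_\mu$ is the least variable of $g_a$, then $(g_1,\dots,g_{a-1}):g_a=(x_{\mu+1},\dots,x_c)$. So $\lambda_a=a-1$ for $a\leq c$, and $\lambda_{c+1}=c-p$.

Fix $j<k$, and suppose that $a_0=|\{a:d_a<j\}|+\epsilon_j$ is at most $c$. We claim that
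\begin{equation}\label{syz}
\epsilon_{j+1}\ \geq\sum_{a>a_0,\ d_a=j}\lambda_a-\sum_{|G|=j}\lambda(G).
\end{equation}
Adjoin $k$ smaller variables to $x_1,\dots,x_c$. Then $(g_1,\dots,g_\rho)$ has the Hilbert function of the Stanley--Reisner ideal of $\Delta$ up to degree $k$. The ideal generated by the members of size less than $j$ has the same dimension in degree $j$ as $(g_1,\dots,g_{a_0})$. By (M4) and Theorem \ref{mg}, it has at least the same dimension in degree $j+1$. Now add the remaining generators of degree $j$ to both ideals, one at a time. There are equally many on both sides, and each raises the dimension in degree $j+1$ by $v$ minus its value of $\lambda$. In the end the two dimensions differ by $\epsilon_{j+1}$, which proves \eqref{syz}.

\smallskip
\emph{Step 4: a face contained in many members.}
Let $\pi$ be the number of generators of degree $d$. By (M5) and Step 1, $p\leq\pi\leq p+2$. Put $\epsilon=\epsilon_d$, and let $G_1,\dots,G_\nu$ be the members of size $d$, where $\nu=\pi-\epsilon\geq3$. Choose a $(d-1)$-set $U$ contained in as many of them as possible, say in $\nu_1$. List these first, and order the remaining ones by the same rule. We show that
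\begin{equation}\label{star}
\nu_1\geq\min(\pi,p+1),\quad\text{and $U+z$ is a nonface for at least $c-1$ elements $z$.}
\end{equation}

The smaller members contribute at most $q$ elements to $\lambda(G_b)$, and $G_1,\dots,G_{b-1}$ contribute at most $b-1$. Let $X'$ and $X''$ be the amounts, summed over $b$, by which these two contributions fall short of these bounds. Put $X=X'+X''$, so that $\sum\lambda(G_b)\leq q\nu+\binom\nu2-X$. Apply \eqref{syz} with $j=d$ and $a_0=q+\epsilon$. Its first sum is $(q+\epsilon)\nu+\binom\nu2$, diminished by $p$ if $\pi=p+2$. Together with \eqref{eps} this gives
\[
X+\epsilon(\nu+1)\leq
\begin{cases}
p-3&\text{if }\pi\leq p+1,\\
2p-3&\text{if }\pi=p+2.
\end{cases}
\]
We have $\epsilon(\nu+1)\geq\pi$ for $\epsilon\geq1$, and $\epsilon(\nu+1)\geq2\pi-2$ for $\epsilon\geq2$. So $\epsilon=0$ in the first case, and $\epsilon\leq1$ in the second. Hence one of the following holds:
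\begin{enumerate}
\item[(A)] $\nu=\min(\pi,p+1)$ and $X\leq\nu-3$,
\item[(B)] $\nu=p+2$ and $X\leq2\nu-7$.
\end{enumerate}

The members $G_1,\dots,G_{\nu_1}$ together contribute at most one element to $\lambda(G)$ when $G\not\supseteq U$. So $X''\geq(\nu_1-1)(\nu-\nu_1)$, and $X''=\binom\nu2$ if $\nu_1=1$. It follows that $X''\geq\nu-2$ unless $\nu_1=\nu$. For $\nu\geq5$ it also follows that $X''\geq2\nu-6$ unless $\nu_1\geq\nu-1$. Indeed, this is immediate if $\nu_1\neq2$, and if $\nu_1=2$ we add the previous estimate for the remaining $\nu-2$ members. Thus $\nu_1=\nu$ in case (A), and $\nu_1\geq\nu-1$ in case (B).

Let $q-\eta$ be the number of elements $z$ such that $G\setminus U=\{z\}$ for some member $G$ of size less than $d$. At most $\eta$ members of size less than $d$ are not of this form, and each of them contributes to $\lambda(G_b)$ for at most two indices $b\leq\nu_1$. Hence $X'\geq(\nu_1-2)\eta$. This gives $\eta=0$ in case (A), and $\eta\leq1$ in case (B). By the minimality of the members, these $q-\eta$ elements lie outside $G_1,\dots,G_{\nu_1}$. So $U+z$ is a nonface for at least $\nu_1+q-\eta\geq c-1$ elements $z$, and \eqref{star} is proved.

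\smallskip
\emph{Step 5: the decomposition.}
By \eqref{star}, the link of $U$ has at most one vertex more than each of its facets, so it is vertex decomposable. Every element of $U$ is avoided by at most $r-\nu_1\leq c$ members. If all elements of $U$ are shedding, then Lemma \ref{peel} applies.

Suppose that $x\in U$ is not shedding, and take $R$ as in \eqref{block}. Then exactly $c$ members avoid $x$, and they are the $G_z$. This forces $r=c+p$ and $\nu_1=p$. Consequently all $\epsilon_j$ vanish, $\pi=\nu=p$, and $x$ lies in no member of size greater than $d$.

Assume that $d_c<k$. By Step 1 there are one or two members of size $d_c$. They do not contain $U$, so their values of $\lambda$ are at most $q+1$ and $q+2$ respectively. But $\lambda_c=q+p$ and $\lambda_{c+1}=q+1$. So \eqref{syz} with $j=d_c$ gives $0\geq p-2$, contradicting \eqref{eps}.

Hence $d_c=k$, and there are $p+1$ members of size $k$. They are among the $G_z$, so they all contain $R$. Every element of $R$ is therefore avoided by at most $c-1$ members, and is shedding. The link of $R$ is a set of points, so Lemma \ref{peel} applied to $R$ completes the proof.
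\end{proof}

The bound cannot be raised for any $k$, $n$ and $v$, even if the conclusion is weakened to the Cohen--Macaulay property.

\begin{theorem}\label{sharp}
If $\gamma_{k,v}(n)$ is finite, then there is a pure complex with $n$ facets of size $k$, at most $v$ vertices and exactly $\gamma_{k,v}(n)$ ridges in which some one-dimensional link is disconnected.
\end{theorem}

\begin{proof}
For each number in Definition \ref{gamma} we construct a family on $[v]$ with at least $n$ facets and at most that many ridges. In this family the link of some $(k-2)$-set $E$ has an isolated edge and at least one other edge. We can then discard facets until $n$ remain, keeping these two edges. For the least of the numbers, Theorem \ref{main} shows that the ridge count is exact.

(I) Put $\sigma=\sigma(N)$, $x=a_t+1$, $y=a_\sigma+2$ and
\[
E=[t-2]\cup\{a_{t+1}+1,\dots,a_k+1\}.
\]
Add the facet $T=E+x+y$ to $S_k(N)$. The set $E$ lies in a member of $\mathcal S_t$. The members of $\mathcal S_i$ avoid $a_i+1$, and those of $\mathcal S_t$ also avoid $y$. So neither $E+x$ nor $E+y$ is a face of $S_k(N)$, and $\{x,y\}$ is an isolated edge in the link of $E$. For $\sigma<i\leq k$ the ridge $T-(a_i+1)$ lies in a member of $\mathcal S_i$. So at most $\sigma$ ridges of $T$ are new.

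(II) Put $T=T_{N+1}$, and note that $1\in T$. Let $i$ be the least index with $a_i>i$, and put $y=a_i+1$ and $Z=[a_i]\setminus T$. Then $|Z|=\tau(N)\geq2$. Remove from $S_k(N+1)$ the facets $T-y+z$ with $z\in Z$. This leaves $N+1-\tau(N)$ facets and at most $\delta(N+1)=\delta(N)+t-1$ ridges.

Let $E=T\setminus\{1,y\}$. For $z\notin T$, the set $T-1+z$ comes after $T$, and the set $T-y+z$ either comes after $T$ or has been removed. So $\{1,y\}$ is an isolated edge in the link of $E$. Any two elements of $Z$ form another edge.
\end{proof}

\begin{corollary}
The least number of ridges of a pure complex with $n$ facets of size $k$ and at most $v$ vertices that is not vertex decomposable equals $\gamma_{k,v}(n)$. The same holds with ``shellable'', or ``Cohen--Macaulay'' over any given field, in place of ``vertex decomposable''.
\end{corollary}

We close by comparing the threshold with Theorem \ref{lason}. Write $\gamma_k=\gamma_{k,\infty}$.

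\begin{corollary}
We have $\gamma_k(n)\geq\delta(n)+1$, with equality if and only if $n-1$ is admissible and $\sigma(n-1)=t(n-1)$. For fixed $k$ such $n$ have density zero. For $a>k$ we have $\gamma_k\bigl(\binom ak\bigr)=\binom a{k-1}+k$.
\end{corollary}

\begin{proof}
A number of type (I) is at least $\delta(N+1)+1\geq\delta(n)+1$. Equality holds exactly when $N=n-1$ and $\sigma(N)=t(N)$.

A number of type (II) equals $\delta(N+1)$ with $N>n$, so it is also at least $\delta(n)+1$. Equality requires $t(N)=2$ and $\delta(N)=\delta(n)$. Then $a_2\geq3$, since otherwise $\delta(N-1)<\delta(N)$. So $N'=N-\tau(N)$ is obtained by lowering $a_2$ by one. From $N'\geq n-1$ and $\delta(N')<\delta(n)$ we get $N'=n-1$, and $\sigma(N')=t(N')=2$. This proves the first statement.

If $n-1$ is admissible, then $\delta(n)>\delta(n-1)$. As $\delta(n)=o(n)$, such $n$ have density zero.

Finally let $n=\binom ak$. Then $n-1$ is not admissible, and $N=n$ gives the number $\delta(n)+k$ of type (I). Every $N>n$ gives at least $\delta(n+1)+1=\delta(n)+k$.
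\end{proof}

\begin{example}
For two-dimensional complexes the first values are
\[
\begin{array}{c|cccccccccc}
n&2&3&4&5&6&7&8&9&10&11\\\hline
\delta(n)&5&6&6&8&9&9&10&10&10&12\\
\gamma_3(n)&6&8&9&9&10&12&12&13&13&13
\end{array}
\]
Both types in Definition \ref{gamma} are needed. The value $\gamma_3(5)=9$ is attained only by type (I), with $N=4$. The value $\gamma_4(9)=19$ is attained only by type (II), with $N=10$.
\end{example}

Theorems \ref{main} and \ref{sharp} settle the problem for a given number of facets and upper bounds on the numbers of ridges and vertices. We have not classified the complete $f$-vectors that force vertex decomposability.

\end{document}
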